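\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\go}{\Rightarrow}

\begin{document}

\title{On the Finiteness Theorem of Da Silva and Karu}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Da Silva and Karu studied an algorithm for the strong factorization of
toric birational maps. They proved that it terminates on a
two-parameter family of inputs and described its output there. We give
a short proof of their theorem by showing that every plane along which
the algorithm cuts belongs to an explicit finite set. The proof covers
both the local and the global algorithm, and it yields a length bound
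that they had observed by computer.
\end{abstract}

\maketitle

\section{Introduction}

A strong factorization of a proper birational map between smooth
varieties is a common model obtained from each of them by blowing up
smooth centers. For toric varieties, the existence of such a model is a
question about fans, raised by Oda \cite{Oda}.

\begin{conjecture}[Oda]
Any two nonsingular fans with equal supports have a common refinement
that is an iterated smooth star subdivision of each.
\end{conjecture}

The two fans can always be connected if subdivisions and their inverses
are allowed to alternate \cite{Morelli, Wlodarczyk, AMR}. Adiprasito and
Pak \cite{AP} proved the version of the conjecture in which the
subdivisions need not be smooth, and a recent preprint of Tschinkel and
Zhang \cite{TZ} proves the conjecture itself in dimension $3$.

These results leave us free to choose the subdivisions. Da Silva and
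Karu \cite{DK} considered a fixed procedure, algorithm $A$, which
repeatedly moves a subdivision past an inverse subdivision, and asked
whether it terminates. The hardest inputs in their experiments arise
from subdividing a cone $\langle v_1,v_2,v_3\rangle$ in two ways:
\begin{equation}\label{eq-towers}
\text{at } v_1+v_2,\ 2v_1+v_2,\ \ldots,\ mv_1+v_2
\quad\text{and at}\quad
v_1+v_3,\ 2v_1+v_3,\ \ldots,\ nv_1+v_3.
\end{equation}
Their main theorem \cite[Theorem~3.4]{DK} concerns the local form of
this input, a product $E_{12}^{-m}E_{13}^n$ of elementary matrices. It
states that the algorithm terminates and that all outputs follow one
pattern. Their proof, the only one we know of, is an induction on $m$.
It carries one inverse matrix through an arbitrary word of that pattern,
using a second induction and a long case analysis.

We prove the theorem without following the rewriting of words. Describe
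each cone by its three inequalities. A step of the algorithm then
introduces at most one new plane, and a check of two cases
(Lemma~\ref{lem-key}) shows that the equation of this plane is either
one of the forms
\[ x-ay-bz, \qquad 0\le a\le m,\quad 0\le b\le n, \]
or a difference of two of them. So only finitely many cones can occur,
and termination follows. The pattern has the same source: at each stage
of the output, only one of the three ways to cut the current cone can
use a plane from this list.

The lemma applies directly to the global algorithm as well
(Proposition~\ref{prop-global}). We also obtain the bound
$\max\{2m+n,m+2n\}$ on the length of the output
(Corollary~\ref{cor-length}), which is reported in \cite[Section~4]{DK}
as an experimental observation. No result from the literature is used in
the proofs.

\medskip
{\bf Acknowledgements.} The rules of the algorithm, the matrix notation
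and the statements of Theorem~\ref{thm-main} and of global finiteness
are taken from \cite{DK}. Controlling the coordinates of a fixed vector
during subdivisions is an established method; see Morelli's
$\pi$-nonsingular cones \cite{Morelli} and the local factorization
theorems \cite{Karu, CS}. The closest use of it is in \cite{TZ}, where
centers are selected so that the values of the facet normals at a fixed
vector stay bounded and the extreme normals stay in a fixed polygon. Our
lemma says that, on the inputs above, algorithm $A$ preserves conditions
of this kind automatically. The weight used for termination is an
instance of the multiset ordering of \cite{DM}.

\section{The algorithm and its walls}

\subsection{Cones and linear forms}

By a cone we mean a cone $\langle v_1,v_2,v_3\rangle\subset\RR^3$
generated by a basis of $\ZZ^3$. If $f_1,f_2,f_3$ is the dual basis, we
call the $f_l$ the \emph{forms} of the cone and write
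\[ \langle v_1,v_2,v_3\rangle=[f_1,f_2,f_3]
   =\{f_1\ge0,\ f_2\ge0,\ f_3\ge0\}. \]
Throughout, $\{i,j,k\}=\{1,2,3\}$. The star subdivision at $v_i+v_j$
cuts the cone into two \emph{halves} along the plane $f_i=f_j$. We call
$f_i-f_j$, taken up to sign, the \emph{wall} of the subdivision.

Let $M$ be the matrix with columns $v_1,v_2,v_3$, so that the forms are
the rows of $M^{-1}$. Let $E_{ij}$ be the identity matrix with an extra
$1$ in position $(i,j)$. Let $R_{kji}=R_{jki}^{-1}$ be the matrix that
permutes the standard basis by $r\colon i\mapsto j\mapsto k\mapsto i$.
When we multiply $M$ on the right,
\begin{equation}\label{eq-action}
E_{ij}\text{ replaces } f_i \text{ by } f_i-f_j,\qquad
R_{kji}\text{ replaces }(f_i,f_j,f_k)\text{ by }(f_j,f_k,f_i).
\end{equation}
Thus $E_{ij}$ and $E_{ji}$ select the two halves with wall $f_i-f_j$,
while $R_{kji}$ only reorders the forms.

\subsection{The local algorithm}

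The input is a word in the $E_{ij}$ and their inverses. A \emph{step} is
one application of a rule from the following list.
\begin{enumerate}
\item[(1)] $E_{ij}^{-1}E_{ji}\go\texttt{stop}$.
\item[(2)] $E_{ij}^{-1}E_{ij}\go 1$.
\item[(3)] $E_{ji}^{-1}E_{ki}\go E_{ki}E_{ji}^{-1}$.
\item[(4)] $E_{ji}^{-1}E_{ik}\go E_{ik}E_{jk}^{-1}E_{ji}^{-1}$.
\item[(5)] $E_{ij}^{-1}E_{ki}\go E_{ki}E_{kj}E_{ij}^{-1}$.
\item[(6a)] $E_{ij}^{-1}E_{ik}\go E_{ik}E_{ij}^{-1}$.
\item[(6b)] $E_{ij}^{-1}E_{ik}\go
             E_{ki}E_{jk}R_{kji}E_{kj}^{-1}E_{ji}^{-1}$.
\end{enumerate}
These are the rules of \cite{DK}. In (3) and (4) we have renamed the
indices so that the repeated index on the left is $i$.

As in \cite{DK}, permutation matrices may be multiplied together and
moved freely by the relation
$R_{kji}E_{ab}^{\pm1}=E_{r(a)r(b)}^{\pm1}R_{kji}$. A run ends either at
\texttt{stop} or at a \emph{factorization} $TS^{-1}$, where $T$ and $S$
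contain no inverse elementary matrices. We may place $R=R_{kji}^{\pm1}$
anywhere in $T$, by inserting $RR^{-1}$ and moving $R^{-1}$ to the right
into $S^{-1}$.

Fix a starting cone with matrix $M$. Multiplying $M$ by the letters of a
word in turn gives a \emph{path} of cones. The path passes to a smaller
cone at each $E_{ij}$ and to a larger one at each $E_{ij}^{-1}$.
Permutation matrices add no cone to the path, and moving them does not
change it.

Rules (2)--(6) are matrix identities, so they alter the path only where
they are applied. There the path reads
$\sigma'\subset\sigma\supset\sigma''$, with $\sigma'$ and $\sigma''$
halves of $\sigma$. Rule (2) deletes $\sigma$ and one copy of
$\sigma'=\sigma''$. For the other rules, list the forms in the order
$i,j,k$ and put
\[ \sigma=[f,g,h],\qquad w=f-g-h. \]
The walls of $\sigma'$ and $\sigma''$ are then $f-g$ and $f-h$. By
\eqref{eq-action}, the new path from $\sigma'$ to $\sigma''$ is:
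\begin{equation}\label{eq-new}
\begin{array}{ll}
(3) & [f,g-f,h]\supset[f,g-f,h-f]\subset[f,g,h-f],\\[2pt]
(4) & [f,g-f,h]\supset[f-h,g-f,h]\subset[f-h,-w,h]
      \subset[f-h,g,h],\\[2pt]
(5) & [f-g,g,h]\supset[f-g,g,-w]\supset[f-g,g,h-f]
      \subset[f,g,h-f],\\[2pt]
(6\mathrm a) & [f-g,g,h]\supset[w,g,h]\subset[f-h,g,h],\\[2pt]
(6\mathrm b) & [f-g,g,h]\supset[f-g,g,-w]\supset[f-g,f-h,-w]\\
     & \qquad =[f-h,-w,f-g]\subset[f-h,-w,h]\subset[f-h,g,h].
\end{array}
\end{equation}
Call the cones strictly between the ends of these five paths the
\emph{new cones}. Each of these rules replaces $\sigma$ by at most three
new cones, all properly contained in $\sigma$. Up to sign, $w$ is the
only form of a new cone that is not already a form of $\sigma$,
$\sigma'$ or $\sigma''$.

\section{Finiteness results}

\subsection{Factorizations of $E_{ij}^{-m}E_{ik}^n$}

In the terminology of \cite{DK}, a \emph{group} $H(j,k,i)$ is any word
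\[ (E_{jk}E_{ji})^{m_1}E_{kj}^{n_1}\cdots
   (E_{jk}E_{ji})^{m_l}E_{kj}^{n_l}\,E_{jk}E_{ij} \]
with nonnegative exponents. A \emph{partial group} $H_p(j,k,i)$ is a
prefix of a group, possibly empty.

\begin{theorem}[Da Silva--Karu]\label{thm-main}
Every run of the local algorithm on $E_{ij}^{-m}E_{ik}^n$ is finite, for
any order of the steps and any choices between {\rm(6a)} and {\rm(6b)}.
If the run ends in a factorization $TS^{-1}$, then $T=E_{ik}^n$ or
\[ T=E_{ik}^qE_{ki}\,\bigl(H(j,k,i)R_{jki}\bigr)^r\,H_p(j,k,i) \]
with $q,r\ge0$, where the $r$ groups may differ from one another.
\end{theorem}

If $m=0$ or $n=0$, no rule applies and $T=E_{ik}^n$. So let $m,n\ge1$,
and take $(i,j,k)=(1,2,3)$. Let $x,y,z$ be the coordinates on $\RR^3$
and let $u=(1,0,0)$. Consider the finite sets of integral linear forms
\[ L=\{x-ay-bz : 0\le a\le m,\ 0\le b\le n\},\qquad
   \Phi=L\cup(-L)\cup(L-L), \]
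where $L-L$ is the set of differences. Then $\Phi=-\Phi$, and the forms
in the three parts of $\Phi$ take the values $1$, $-1$ and $0$ at $u$,
respectively. Note that $y,z\in L-L$.

A \emph{corner cone} is a cone $[\ell,y,z]$ with $\ell\in L$. A cone
contained in the octant $[x,y,z]$ is \emph{admissible} if
\begin{enumerate}
\item[(a)] its three forms lie in $\Phi$, and
\item[(b)] it is a corner cone or it does not contain $u$.
\end{enumerate}
Neither notion depends on the order of the forms. There are finitely
many admissible cones, and all corner cones are among them. The two
halves of a corner cone with wall $y-z$ are not admissible, since they
violate (b).

\begin{lemma}\label{lem-key}
Suppose that $\sigma=[f,g,h]$ is admissible and that, for each of the
walls $f-g$ and $f-h$, at least one half of $\sigma$ is admissible. Then
all new cones in \eqref{eq-new} are admissible.
\end{lemma}

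\begin{proof}
By hypothesis $f,g,h,f-g,f-h\in\Phi$. It remains to prove that
$w\in\Phi$ and to check (b).

Suppose that $u\in\sigma$. Then $\sigma$ is a corner cone and neither
wall is $y-z$, so $f=x-ay-bz$ and $\{g,h\}=\{y,z\}$. Since $f-y$ and
$f-z$ lie in $L$, we have $a<m$ and $b<n$. Hence
\[ w=x-(a+1)y-(b+1)z\in L. \]
The new cone $[w,g,h]$ is a corner cone. Every other new cone has one of
the forms $g-f$, $h-f$, $-w$, and these are negative at $u$.

Suppose that $u\notin\sigma$. Then no new cone contains $u$. Since also
$-u\notin\sigma$, one form of $\sigma$ takes the value $-1$ at $u$ and
another takes the value $1$. Their difference is not in $\Phi$, so these
two forms are $g$ and $h$. As $w$ is symmetric in $g$ and $h$, we may
assume $g(u)=1$ and $h(u)=-1$. The value $f(u)$ is within $1$ of both,
so it is $0$. Therefore $-h$ and $g-f$ lie in $L$, and
\[ w=(-h)-(g-f)\in L-L. \qedhere \]
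\end{proof}

\begin{proof}[Proof of the theorem]
Take $[x-my,y,z]$ as the starting cone. The path of
$E_{12}^{-m}E_{13}^n$ is
\[ [x-my,y,z]\subset\cdots\subset[x,y,z]\supset\cdots\supset[x-nz,y,z], \]
which consists of corner cones. By the lemma, every path obtained from
it by the algorithm consists of admissible cones.

\smallskip
\emph{Finiteness.} Give an admissible cone the weight $4^d$, where $d$
is the number of admissible cones contained in it. A step other than
\texttt{stop} either deletes two cones from the path or replaces one
cone by at most three smaller ones. In both cases the total weight of
the path, a positive integer, decreases. So every run is finite.

\smallskip
\emph{The pattern.} Move all permutation matrices out of $T$ to the
right, and read $T$ from the left. It describes a decreasing chain of
admissible cones, so all its walls lie in $\Phi$.

At a corner cone $[p,y,z]$ with $p=x-my-qz$, the wall $y-z$ is excluded
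by (b), and $p-y\notin\Phi$. So the next letter, if there is one, is
$E_{13}$ or $E_{31}$. The first of these gives the same kind of cone
with $q+1$ in place of $q$. If $T=E_{13}^q$, then its last cone
$[p,y,z]$ is admissible, which gives $q\le n$. That cone also contains
$(q,0,1)$ and lies in $[x-nz,y,z]$, which gives $q\ge n$. Thus
$T=E_{13}^n$.

Otherwise $T$ begins with $E_{13}^qE_{31}$, leading to the cone
$[p,y,z-p]$. Let $D$ be the set of nonzero forms $\alpha y-\beta z$ with
integers $\alpha,\beta\ge0$; it is closed under addition. With $\xi=-z$
and $\eta=y$, the ordered forms of our cone satisfy
\begin{equation}\tag{$*$}
\begin{gathered}
(f_1,f_2,f_3)=\pm(p,\ \eta,\ -p-\xi),\qquad
p(u)=1,\qquad \xi,\eta\in D,\\
\text{and the coefficient of $y$ in $p-\eta$ is less than $-m$.}
\end{gathered}
\end{equation}

Consider any cone satisfying $(*)$. Its three possible walls are
\[ f_1-f_2=\pm(p-\eta),\qquad f_1-f_3=\pm(2p+\xi),\qquad
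   f_2-f_3=\pm t, \]
where $t=p+\xi+\eta$. The first two are not in $\Phi$, so the next
letter can only be $E_{32}$ or $E_{23}$. After $E_{23}$ the forms are
$\pm(p,t,-p-\xi)$, with values $\pm(1,1,-1)$ at $u$. Only the difference
of the first two can lie in $\Phi$, so the following letter can only be
$E_{21}$ or $E_{12}$. In the latter case we insert $R_{231}$, which
moves the third form to the front. Hence, unless $T$ ends first, it
continues with one of three \emph{blocks}:
\[
\begin{array}{l|l|l}
\text{block} & \text{resulting forms} & \text{new }(p,\xi,\eta)\\
\hline
E_{32} & \pm(p,\ \eta,\ -t) & (p,\ \xi+\eta,\ \eta)\\
E_{23}E_{21} & \pm(p,\ \xi+\eta,\ -p-\xi) & (p,\ \xi,\ \xi+\eta)\\
E_{23}E_{12}R_{231} & \mp(p+\xi,\ \xi+\eta,\ -t)
                    & (p+\xi,\ \eta,\ \xi+\eta)
\end{array}
\]
The first and third blocks leave $p-\eta$ unchanged. The second
subtracts $\xi$ from it, which does not increase its coefficient of $y$.
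So $(*)$ holds again after each block.

It follows that $T$ consists of $E_{13}^qE_{31}$, then a product of
blocks, then possibly a single $E_{23}$. Cutting the part after
$E_{13}^qE_{31}$ at each $R_{231}$ gives the groups and the partial
group in the statement.
\end{proof}

\subsection{The length of a factorization}

\begin{corollary}\label{cor-length}
The word $T$ in Theorem~\ref{thm-main} contains at most
$\max\{2m+n,m+2n\}$ elementary matrices.
\end{corollary}

\begin{proof}
Count a final single $E_{23}$ as a block too. If there are no blocks,
$T$ has length at most $n$. Otherwise the first block begins with the
wall $t=x-(m-1)y-(q+1)z$, and the wall $t$ of the last block lies in
$L$. The three blocks of the table increase $t$ by $\eta$, $\xi$ and
$\xi+\eta$, respectively. So the increments of the blocks before the
last one add up to $\alpha y-\beta z$, where $\alpha\le m-1$ and
$\beta\le n-q-1$.

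Call $a+b$ the size of $ay-bz\in D$. The number of elementary matrices
in a block is at most the size of its increment, except that it is one
more for a block $E_{23}E_{21}$ with $\xi\in\{y,-z\}$. After such a
block the pair $(\xi,\eta)$ has $\xi$ as its only entry of size $1$, and
no block creates another. So all exceptional blocks have the same
increment, and at most $\max\{\alpha,\beta\}\le\max\{m,n\}-1$ of them
precede the last block. The length of $T$ is therefore at most
\[ (q+1)+(\alpha+\beta)+(\max\{m,n\}-1)+2\le m+n+\max\{m,n\}.
   \qedhere \]
\end{proof}

\subsection{The global algorithm}

The global algorithm acts on a path of fans. A step applies to
consecutive fans $\Delta',\Delta,\Delta''$, where $\Delta'$ and
$\Delta''$ are the smooth star subdivisions of $\Delta$ along
two-dimensional faces $\tau'$ and $\tau''$. If $\tau'=\tau''$, the two
subdivisions cancel. If no cone of $\Delta$ contains both faces, the
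subdivisions commute, and $\Delta$ is replaced by the result of
performing both.

In the remaining case $\tau'=\langle v_i,v_j\rangle$ and
$\tau''=\langle v_i,v_k\rangle$ span a cone $\sigma=[f,g,h]$ of
$\Delta$. We subdivide $\Delta'$ at $v_i+v_k$ and $\Delta''$ at
$v_i+v_j$. Inside $\sigma$ the two resulting fans have the maximal cones
\begin{gather*}
[f,g-f,h],\quad [w,g,h],\quad [f-g,g,-w],\\
[f,g,h-f],\quad [w,g,h],\quad [f-h,-w,h],
\end{gather*}
respectively. Subdividing either one at $v_i+v_j+v_k$ gives the same
third fan. Its maximal cones inside $\sigma$ are the smallest cones of
the five paths \eqref{eq-new}. These three fans replace $\Delta$. Every
other maximal cone of $\Delta$ is either left intact or halved as in
$\Delta'$ or $\Delta''$.

\begin{proposition}\label{prop-global}
The global algorithm terminates on the two sequences of subdivisions
\eqref{eq-towers}. For $m,n\ge1$, the common refinement it produces has
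$O(m^2n^2)$ maximal cones.
\end{proposition}

\begin{proof}
We may assume that $m,n\ge1$ and that the original cone is the octant.
Call a subdivision of the octant admissible if all its maximal cones
are. The maximal cones of the initial fans are corner cones and the
cones
\[ [x-ay,\ (a+1)y-x,\ z],\qquad [x-bz,\ y,\ (b+1)z-x] \]
with $0\le a<m$ and $0\le b<n$. These are admissible, so by
Lemma~\ref{lem-key} every fan produced by the algorithm is admissible.

There are finitely many admissible fans. Give each the weight $4^d$,
where $d$ is the number of its admissible refinements. A step either
deletes two fans or replaces one fan by at most three proper
refinements, so the total weight decreases and the algorithm terminates.

The nonzero forms in $\Phi$ define $O(mn)$ planes through the origin,
which divide $\RR^3$ into $O(m^2n^2)$ chambers. Every maximal cone of an
admissible fan is a union of closures of chambers, and the bound
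follows.
\end{proof}

\section{Further directions}

Da Silva and Karu conjecture that algorithm $A$ terminates on every
input, and our argument does not prove this. The weight argument works
whenever the walls remain in a finite set, but the second case of
Lemma~\ref{lem-key} depends on all values at $u$ lying in $\{-1,0,1\}$.
A larger bound need not be preserved. If $f,g,h$ take the values
$-1,1,1$ at $u$, then $f-g$ and $f-h$ take the value $-2$, while
$w(u)=-3$. A proof of the general conjecture along these lines would
need another way to confine the forms $f-g-h$.

\end{document}
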